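\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\At}{\mathsf{At}}
\newcommand{\IPC}{\mathsf{IPC}}
\newcommand{\Med}{\mathsf{Med}}
\newcommand{\PV}{\mathsf{PV}}
\newcommand{\Bint}{\mathsf{2Int}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\oth}{\mathsf{other}}
\newcommand{\Bad}{\mathsf{Bad}}

\title{Introduction-based base-extension semantics\\ is not axiomatizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

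\begin{document}
\maketitle

\begin{abstract}
Prawitz conjectured that the introduction rules justify no inferences beyond the
intuitionistic ones. In base-extension semantics, the introduction rules for disjunction
require a base that supports a disjunction to support one of the disjuncts. Intuitionistic
logic is incomplete for this clause, which is therefore usually replaced, in unilateral and
bilateral semantics alike. We determine the logic that the clause yields when bases consist
of production rules, as Prawitz's do, and validity is closed under substitution. It is the
logic of the frames of subsemilattices of finite semilattices. It lies strictly between
intuitionistic logic and Medvedev's logic, and it is $\Pi^0_1$-complete. Hence no
recursively enumerable calculus is sound and complete for it. The same holds for proofs and
for refutations in the language of the bilateral logic $\Bint$. For first-order languages
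we show that introduction-based validity is $\Pi^1_1$-hard, whether or not it is closed
under substitution and whether or not atomic rules discharge assumptions.
\end{abstract}

\section{Introduction}

Proof-theoretic semantics grew out of a remark by Gentzen on the rules of natural deduction:

\begin{quote}
The introductions represent, as it were, the `definitions' of the symbols concerned, and
the eliminations are no more, in the final analysis, than the consequences of these
definitions. \cite[p.~80]{Gentzen}
\end{quote}

Prawitz turned the remark into a definition of validity, and conjectured that the usual
constructive rules exhaust those consequences \cite{Prawitz71,Prawitz73}. Atoms receive
their meaning from an atomic system, or \emph{base}. For Prawitz a base consists of
\emph{production rules}, which lead from atoms to an atom without discharging assumptions.
Compound formulas receive their meaning from their introduction rules. In the sentential
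form of the theory, now called base-extension semantics, this means in particular that a
base supports $\phi\lor\psi$ just in case it supports $\phi$ or supports $\psi$. We call
this semantics \emph{introduction-based}.

Intuitionistic logic ($\IPC$) is incomplete for it \cite{PCS,PS}, and the common response
has been to change the semantics. Sandqvist \cite{Sandqvist} models the clause for
disjunction on the elimination rule and admits atomic rules that discharge assumptions.
Barroso-Nascimento and Os\'orio \cite{BO} do likewise for proofs of disjunctions and
refutations of conjunctions, and obtain completeness for Wansing's bilateral logic $\Bint$
\cite{Wansing}. Others keep the clause and vary the admissible extensions of a base
\cite{Goldfarb,SN}. But incompleteness allows another response. One may keep the semantics
and conclude that Gentzen's calculus omits some consequences of the introduction rules.
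The question is then which rules have to be added.

This question should be asked about validity under substitution \cite{PCS}. Plain validity
reflects peculiarities of atoms: with production rules, $\neg\neg p\to p$ is valid although
some of its instances are not. For bases with rules of higher level much is known. Harrop's
rule is valid under substitution \cite{PCS}, plain validity is a generalized inquisitive
logic \cite{Stafford}, and closure under substitution leads to Medvedev's logic $\Med$
(see \cite{Grilletti,SPS}), which was recently shown to be undecidable \cite{AK,Pawlowski}.
For production rules, the incompleteness theorem of \cite{PS} concerns plain validity.
Stafford, Piecha and Schroeder-Heister \cite{SPS} distinguish eight notions of consequence,
according to the type of base, the type of clause and closure under substitution, and they
identify the logics of seven. As far as we know, the substitution-closed,
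introduction-based logic of production rules has not been identified. We call it $\PV$.

We determine $\PV$ and show that the second response cannot be carried out.

\begin{enumerate}
\item $\PV$ is the logic of the frames of nonempty subsemilattices of finite semilattices
(Theorem~\ref{thm:frames}). It lies strictly between $\IPC$ and $\Med$
(Theorem~\ref{thm:position}).
\item $\PV$ is $\Pi^0_1$-complete (Theorem~\ref{thm:main}). So no recursively enumerable set
of additional axioms and rules repairs Prawitz's conjecture for this semantics.
\item The same holds for the proofs and for the refutations of the corresponding bilateral
semantics (Theorem~\ref{thm:bilateral}).
\item For first-order languages, both plain validity and validity under substitution are
$\Pi^1_1$-hard, with or without discharge in atomic rules (Theorem~\ref{thm:fo}).
\end{enumerate}

The closest earlier results are the undecidability proofs for $\Med$ by Almeida and
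Knudstorp \cite{AK} and by Pawlowski \cite{Pawlowski}. We follow them in reducing the
periodic domino problem, and in using formulas to demand that a world which combines two
given worlds contain a witness of a prescribed kind. Undecidability does not pass to
smaller logics, however, and in Medvedev's frames the union of two worlds is a world with
no new elements. This fails for production rules. Their models are closed under
intersection, so combining two worlds creates new elements, and our reduction makes those
elements carry the tiling. Undecidability has been transferred from $\Med$ to some
geometric logics in \cite{Xiao,JX}, and the non-axiomatizability of inquisitive first-order
logic is proved in \cite{CK}. Our proofs use none of these theorems.

We work in a classical metatheory and only with the sentential semantics. We make no claim
about the version of Prawitz's conjecture in which arguments must be justified by uniform
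reductions, for which see \cite{PdA}.

\subsection{Base-extension semantics}

Let $\At$ be a countably infinite set of atoms. Formulas are built from atoms and $\bot$
with $\land$, $\lor$ and $\to$. We write $\neg\phi$ for $\phi\to\bot$ and $\top$ for
$\neg\bot$. The empty conjunction is $\top$ and the empty disjunction is $\bot$. A formula
is \emph{over} $P\subseteq\At$ if all its atoms are in $P$.

\begin{definition}[Bases]
A \emph{production rule} has the form $X\Rightarrow q$, where $X\subseteq\At$ is a finite
set of premises and $q\in\At\cup\{\bot\}$. A \emph{base} is a set of production rules. We
write $\vdash_\B q$ if $q$ can be derived using the rules of $\B$ and explosion, which
infers any atom from $\bot$. A base is \emph{consistent} if $\nvdash_\B\bot$.
\end{definition}

\begin{definition}[Support]\label{def:support}
The relation $\Vdash_\B$ is defined as follows:
\begin{enumerate}
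\item $\Vdash_\B q$ iff $\vdash_\B q$, for $q\in\At\cup\{\bot\}$;
\item $\Vdash_\B\phi\land\psi$ iff $\Vdash_\B\phi$ and $\Vdash_\B\psi$;
\item $\Vdash_\B\phi\lor\psi$ iff $\Vdash_\B\phi$ or $\Vdash_\B\psi$;
\item $\Vdash_\B\phi\to\psi$ iff, for every base $\C\supseteq\B$, $\Vdash_\C\phi$ implies
$\Vdash_\C\psi$.
\end{enumerate}
\end{definition}

\begin{definition}[Validity]
A formula is \emph{valid} if every base supports it. It is \emph{schematically valid} if
$\sigma\phi$ is valid for every substitution $\sigma$ of formulas for atoms. $\PV$ is the
set of schematically valid formulas.
\end{definition}

An inference from $\phi_1,\dots,\phi_n$ to $\psi$ preserves support in all bases iff
$\phi_1\land\dots\land\phi_n\to\psi$ is valid, so we lose nothing by speaking of formulas.
Routine inductions show that support is preserved by extensions and that an inconsistent
base supports every formula. Hence only consistent extensions matter in clause 4. We use
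these facts without mention.

\subsection{Kripke frames and domino systems}

We assume familiarity with Kripke semantics \cite{CZ}, and write $\vDash$ for Kripke
forcing. Medvedev's logic $\Med$ is the logic of the frames formed by the nonempty subsets
of a finite set, ordered by reverse inclusion.

\begin{fact}[\cite{Medvedev,Szatkowski}; see also \cite{CZ}]\label{fact:med}
$\Med$ contains the Kreisel--Putnam axiom
$(\neg p\to q\lor r)\to(\neg p\to q)\lor(\neg p\to r)$. It has the same $\bot$-free
theorems as $\IPC$, and the same $\lor$-free theorems.
\end{fact}

A \emph{domino system} is a triple $\D=(W,H,V)$, where $W$ is a finite nonempty set of tiles
and $H,V\subseteq W\times W$. A \emph{tiling} of $\mathbb{Z}_m\times\mathbb{Z}_n$, or of
$\mathbb{N}\times\mathbb{N}$, is a map $t$ from that set to $W$ such that
$(t(a,b),t(a+1,b))\in H$ and $(t(a,b),t(a,b+1))\in V$ for all $a,b$. We say that $\D$
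\emph{tiles a torus} if there is a tiling of $\mathbb{Z}_m\times\mathbb{Z}_n$ for some
$m,n\geq1$. Hardness and completeness refer to computable many-one reductions.

\begin{fact}[\cite{GK}; see also \cite{Jeandel}]\label{fact:torus}
The set of domino systems that tile a torus is $\Sigma^0_1$-complete.
\end{fact}

\begin{fact}[\cite{Harel}]\label{fact:harel}
Given a domino system and a tile $w$, the problem whether some tiling $t$ of
$\mathbb{N}\times\mathbb{N}$ has $t(0,b)=w$ for infinitely many $b$ is
$\Sigma^1_1$-complete.
\end{fact}

\section{The logic of production rules}

\subsection{Basic definitions}

A \emph{semilattice} is a nonempty set $S$ with an associative, commutative and idempotent
operation $\sqcap$. We write $x\leq y$ for $x\sqcap y=x$.

\begin{definition}[Semilattice frames]
For a finite semilattice $S$, let $\Sub(S)$ be the Kripke frame whose worlds are the
nonempty subsets of $S$ closed under $\sqcap$, ordered by reverse inclusion. We call it a
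\emph{semilattice frame}.
\end{definition}

Thus forcing persists from a world to its subsets, the root is $S$, and every singleton is
a world. For finite $P\subseteq\At$ we regard the power set $2^P$ as a semilattice under
intersection.

\begin{definition}[Canonical models]
$\K_P$ is the Kripke model on $\Sub(2^P)$ in which $T\vDash p$ iff $p$ belongs to every
member of $T$.
\end{definition}

\begin{definition}[Traces]
A set $M\subseteq\At$ \emph{satisfies} the rule $X\Rightarrow q$ if $X\subseteq M$ implies
$q\in M$. In particular, it satisfies $X\Rightarrow\bot$ iff $X\not\subseteq M$. It
satisfies a base if it satisfies all its rules. The \emph{trace} of $\B$ on $P$ is
\[
\B|P=\{M\cap P : M\text{ satisfies }\B\}.
\]
For $T\in\Sub(2^P)$, let $\R_T$ be the finite base of all rules $X\Rightarrow q$, with
$X\subseteq P$ and $q\in P\cup\{\bot\}$, that are satisfied by every member of $T$.
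\end{definition}

A base is consistent iff some set satisfies it, and the derivable atoms then form the least
such set. The sets satisfying a base are closed under intersection. So
$\B|P\in\Sub(2^P)$ whenever $\B$ is consistent.

\subsection{Basic lemmata}

\begin{lemma}\label{lem:neg}
In every model on a semilattice frame, $T\vDash\neg\phi$ iff no $x\in T$ has
$\{x\}\vDash\phi$, and $T\vDash\neg\neg\phi$ iff every $x\in T$ has $\{x\}\vDash\phi$.
\end{lemma}

\begin{proof}
If a world included in $T$ forces $\phi$, so do the singletons of its elements. This gives
the first claim. The second follows by applying the first twice.
\end{proof}

The next lemma is the familiar correspondence between Horn clauses and families closed
under intersection.

\begin{lemma}\label{lem:horn}
Let $T\in\Sub(2^P)$.
\begin{enumerate}
\item A set $M\subseteq\At$ satisfies $\R_T$ iff $M\cap P\in T$. Hence $\R_T|P=T$.
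\item Let $\chi_T$ be the conjunction of the formulas $\bigwedge X\to q$ for
$(X\Rightarrow q)\in\R_T$. In $\K_P$ we have $T'\vDash\chi_T$ iff $T'\subseteq T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $M\cap P\in T$, then $M$ satisfies $\R_T$ by definition. Conversely, let $M$ satisfy
$\R_T$ and put $X=M\cap P$. Some member of $T$ includes $X$, since otherwise $\R_T$ would
contain $X\Rightarrow\bot$. Let $Y\in T$ be the intersection of all such members. For each
$q\in Y$ the rule $X\Rightarrow q$ is in $\R_T$, so $Y\subseteq X$. Hence $X=Y\in T$.

(2) If $T'\vDash\bigwedge X\to q$, then inspection of the singletons shows that every member
of $T'$ satisfies $X\Rightarrow q$. Conversely, suppose that every member does, and let
$T''\subseteq T'$ force $\bigwedge X$. Then every member of $T''$ includes $X$ and so
contains $q$, whence $T''\vDash q$. Thus $T'\vDash\chi_T$ iff every member of $T'$ satisfies
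$\R_T$, and (1) applies.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $\B$ be consistent and let $\phi$ be over the finite set $P$. Then $\Vdash_\B\phi$ iff
$\B|P\vDash\phi$ in $\K_P$. Consequently $\phi$ is valid iff it is forced at every world of
$\K_P$.
\end{lemma}

\begin{proof}
We use induction on $\phi$. An atom is derivable iff it belongs to every set satisfying
$\B$. The cases of $\bot$, $\land$ and $\lor$ are immediate. For $\to$ it suffices to show
that the traces of the consistent extensions of $\B$ are exactly the worlds
$T\subseteq\B|P$. Each such trace is a world included in $\B|P$. Conversely, given a world
$T\subseteq\B|P$, Lemma~\ref{lem:horn}(1) shows that the sets satisfying $\B\cup\R_T$ are
the sets $M$ that satisfy $\B$ and have $M\cap P\in T$. So $\B\cup\R_T$ is consistent and has
trace $T$. The last claim follows because every world $T$ is the trace of $\R_T$.
\end{proof}

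In particular, plain validity is decidable.

\begin{remark}\label{rem:variants}
The valid formulas, and hence $\PV$, stay the same under each of the following changes.
\begin{enumerate}
\item[(a)] Only finite bases are admitted.
\item[(b)] Only consistent bases are admitted.
\item[(c)] As in \cite{Sandqvist,BO}, $\bot$ does not occur in rules and is supported iff
every atom is derivable.
\end{enumerate}
Indeed, the proof of Lemma~\ref{lem:trace} adds only finitely many rules to a base and uses
only consistent extensions. For (c), call a base consistent if some atom is underivable in
it, consider only sets $M\neq\At$ in the definition of traces, and read $X\Rightarrow\bot$ as
the set of all rules $X\Rightarrow q$ with $q\in\At$. The proofs of Lemmas~\ref{lem:horn}
and~\ref{lem:trace} are then unchanged.
\end{remark}

\subsection{Soundness and completeness for semilattice frames}

The substitution used below adapts the one that links inquisitive logic to $\Med$
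\cite{CR}.

\begin{theorem}\label{thm:frames}
$\phi\in\PV$ iff $\phi$ is valid on every semilattice frame.
\end{theorem}

\begin{proof}
$(\Leftarrow)$ Suppose that $\sigma\phi$ is not valid, and let it be over the finite set
$P$. By Lemma~\ref{lem:trace} it fails at some world of $\K_P$. Then $\phi$ fails at that
world of $\Sub(2^P)$ under the valuation that makes each atom $p$ of $\phi$ true where
$\K_P$ forces $\sigma p$.

$(\Rightarrow)$ Suppose that $\phi$ fails at $T_0\in\Sub(S)$ under a valuation $v$. Choose
distinct atoms $p_s$ for $s\in S$, and let $P$ be the set of these atoms. The map
$x\mapsto\{p_s:s\leq x\}$ is injective and sends $\sqcap$ to intersection. So we may assume
that $S\in\Sub(2^P)$, and $\Sub(S)$ then consists of the worlds of $\K_P$ included in $S$.
Put
\[
\sigma p=\bigvee\{\chi_T:T\in v(p)\}.
\]
By Lemma~\ref{lem:horn}(2) and the persistence of $v$, a world $T'\subseteq S$ forces
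$\sigma p$ in $\K_P$ iff $T'\in v(p)$. By induction, $T_0\nvDash\sigma\phi$ in $\K_P$. So
$\sigma\phi$ is not valid, by Lemma~\ref{lem:trace}.
\end{proof}

\begin{theorem}\label{thm:position}
$\IPC\subsetneq\PV\subsetneq\Med$. More precisely:
\begin{enumerate}
\item $\PV$ contains Scott's axiom
$((\neg\neg p\to p)\to p\lor\neg p)\to\neg p\lor\neg\neg p$;
\item $\PV$ does not contain the Kreisel--Putnam axiom;
\item $\PV$ and $\IPC$ have the same $\bot$-free theorems and the same $\lor$-free theorems.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:frames}, $\IPC\subseteq\PV$. If $S$ is a chain, all its nonempty subsets
are closed under $\sqcap$. So Medvedev's frames are semilattice frames, and
$\PV\subseteq\Med$. Claim (3) now follows from Fact~\ref{fact:med}. Since Scott's axiom is
not in $\IPC$ \cite{CZ}, claims (1) and (2) make the inclusions strict.

(1) Suppose that $T\nvDash\neg p\lor\neg\neg p$. By Lemma~\ref{lem:neg} there are $x,y\in T$
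whose singletons disagree on $p$. The singleton of $x\sqcap y$ disagrees with one of them.
So $T$ includes a two-element world $U=\{a,b\}$ with $\{a\}\vDash p$ and $\{b\}\nvDash p$.
The only world included in $U$ that forces $\neg\neg p$ is $\{a\}$. Hence
$U\vDash\neg\neg p\to p$, while $U\nvDash p\lor\neg p$. So $T$ does not force the antecedent
of the axiom.

(2) Let $P=\{p,q\}$ and $\psi=\neg(\neg p\land\neg q)$. In $\K_P$, a world $T$ forces $\psi$
iff each of its members contains $p$ or $q$. Applying this to its least member
$\bigcap T$, we get $T\vDash p\lor q$. So the root forces $\psi\to p\lor q$. It forces neither
$\psi\to p$ nor $\psi\to q$, as the worlds $\{\{q\}\}$ and $\{\{p\}\}$ show.
\end{proof}

The proof of (2) shows that Harrop's rule, the counterexample used for rules of higher
level, is not even valid for production rules.

\subsection{Non-axiomatizability}

Fix a domino system $\D=(W,H,V)$. We construct a formula $\tau_\D$ that fails on some
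semilattice frame iff $\D$ tiles a torus. Certain elements of the semilattice will stand for
columns and others for rows. The meet of a column and a row will carry a tile, and the meet
of two columns, or of two rows, will record whether one follows the other.

There are three \emph{horizontal sorts} $h_0,h_1,h_2$ and three \emph{vertical sorts}
$v_0,v_1,v_2$. The letters $i,j$ range over the set $I$ of these six sorts. We write $i'$
for the next sort of the same direction, with indices taken modulo $3$. Two sorts
\emph{cross} if one is horizontal and the other vertical. Let $E_i=H$ if $i$ is horizontal,
and $E_i=V$ otherwise.

\begin{definition}[Colours]
The \emph{colours} are the following distinct atoms:
\begin{enumerate}
\item an atom for each sort $i$, also written $i$;
\item atoms $\nxt_i$ and $\oth_i$ for each sort $i$;
\item an atom $w_{ij}=w_{ji}$ for each tile $w$ and each pair of crossing sorts $i,j$;
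\item an atom $\star$.
\end{enumerate}
For distinct sorts $i,j$ we define $C_{ij}=C_{ji}$ to be $\{\nxt_i,\oth_i\}$ if $j=i'$, and
$\{w_{ij}:w\in W\}$ if $i$ and $j$ cross.
\end{definition}

Of two distinct sorts of the same direction, exactly one is next after the other. So $C_{ij}$
is defined for every unordered pair of distinct sorts, and different pairs get disjoint
sets. We take one more atom $f_i$ for each sort $i$. It is not a colour, and its intended
meaning is that some element of sort $i$ is missing.

\begin{definition}[The tiling formula]
Let $\delta$ be the conjunction of all the following formulas:
\begin{align*}
&\text{(D1)}&&\neg(c\land d) &&\text{for distinct colours }c,d;\\
&\text{(D2)}&&\textstyle\bigl(\bigwedge_{c\in C_{ij}}\neg c\bigr)\to\neg i\lor\neg j
   &&\text{for distinct }i,j;\\
&\text{(D3)}&&\neg{\star}\to\neg i\lor\neg i'\lor\neg j &&\text{for crossing }i,j;\\
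&\text{(D4)}&&\textstyle\bigl(\neg\oth_i\land\bigwedge_{(u,w)\in E_i}
   (\neg u_{ij}\lor\neg w_{i'j})\bigr)\to\neg i\lor\neg i'\lor\neg j
   &&\text{for crossing }i,j;\\
&\text{(D5)}&&\neg\nxt_i\to\neg i\lor f_{i'} &&\text{for every }i.
\end{align*}
Then $\tau_\D$ is the formula $\delta\to\bigvee_{i\in I}(\neg\neg i\to f_i)$.
\end{definition}

In a model on $\Sub(S)$, say that $x\in S$ \emph{has colour} $c$ if $\{x\}\vDash c$, and that
a world \emph{shows} $c$ if one of its elements has colour $c$.

\begin{lemma}\label{lem:reading}
$S\vDash\delta$ iff the following hold for every $T\in\Sub(S)$ and all sorts as in
\textup{(D2)--(D5)}:
\begin{enumerate}
\item[\textup{(C1)}] no element has two colours;
\item[\textup{(C2)}] if $T$ shows $i$ and $j$, it shows a colour in $C_{ij}$;
\item[\textup{(C3)}] if $T$ shows $i$, $i'$ and $j$, it shows $\star$;
\item[\textup{(C4)}] if $T$ shows $i$, $i'$ and $j$, then it shows $\oth_i$, or it shows both
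$u_{ij}$ and $w_{i'j}$ for some $(u,w)\in E_i$;
\item[\textup{(C5)}] if $T$ shows $i$ and $T\nvDash f_{i'}$, then $T$ shows $\nxt_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:neg}, (D1) amounts to (C1), and $T\nvDash\neg c$ iff $T$ shows $c$. The
root forces an implication iff every world that does not force the consequent does not force
the antecedent. Reading (D2)--(D5) in this way gives (C2)--(C5).
\end{proof}

\begin{lemma}\label{lem:build}
If $\D$ tiles a torus, then $\tau_\D$ fails on some semilattice frame.
\end{lemma}

\begin{proof}
By passing to a common multiple of the periods, we obtain a tiling $t$ of
$\mathbb{Z}_m\times\mathbb{Z}_m$. Let $S$ be the set of nonempty partial functions from $I$
to $\{0,\dots,m-1\}$. The domain of $x\sqcap y$ is the union of the two domains, and its value
at $i$ is the least of those values $x(i),y(i)$ that are defined. This makes $S$ a finite
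semilattice. Assign exactly one colour to each $x\in S$, according to its domain:
\begin{itemize}
\item if the domain is $\{i\}$, the colour is $i$;
\item if it is $\{i,i'\}$, the colour is $\nxt_i$ when $x(i')\equiv x(i)+1\pmod m$, and
$\oth_i$ otherwise;
\item if it is $\{i,j\}$ with $i$ horizontal and $j$ vertical, the colour is $w_{ij}$, where
$w=t(x(i),x(j))$;
\item if it has at least three elements, the colour is $\star$.
\end{itemize}
Let $A_i$ be the set of elements with domain $\{i\}$. It is a chain, hence a world. Let $T$
force a colour $c$ iff all its elements are assigned $c$, and let $T\vDash f_i$ iff
$A_i\not\subseteq T$. This valuation is persistent, and each element has just the colour
assigned to it.

So (C1) holds. Conditions (C2) and (C3) hold because a world contains the meet of any two or
three of its elements. For (C4), take $x,x',y\in T$ of colours $i,i',j$. Either $x\sqcap x'$
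has colour $\oth_i$, or $x'(i')\equiv x(i)+1$. In the second case $x\sqcap y$ and
$x'\sqcap y$ carry the tiles at two consecutive positions in the direction of $i$, and this
pair of tiles is in $E_i$. For (C5), let $x\in T$ have colour $i$ and let
$A_{i'}\subseteq T$. Then $T$ contains the element $x'\in A_{i'}$ with
$x'(i')\equiv x(i)+1$, and $x\sqcap x'$ has colour $\nxt_i$.

Thus $S\vDash\delta$. For each $i$, the world $A_i$ forces $\neg\neg i$ and does not force
$f_i$. So $S$ forces no disjunct of the consequent of $\tau_\D$.
\end{proof}

\begin{lemma}\label{lem:extract}
If $\tau_\D$ fails on some semilattice frame, then $\D$ tiles a torus.
\end{lemma}

\begin{proof}
Some world $S$ forces $\delta$ and none of the formulas $\neg\neg i\to f_i$. We restrict the
model to $\Sub(S)$, where (C1)--(C5) hold. For each sort $i$ choose a world $X_i$ with
$X_i\vDash\neg\neg i$ and $X_i\nvDash f_i$. By Lemma~\ref{lem:neg}, every element of $X_i$
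has colour $i$. In particular the $X_i$ are pairwise disjoint.

\medskip\noindent\textbf{Step 1.} \emph{If $i\neq j$, $x\in X_i$ and $y\in X_j$, then
$x\sqcap y$ has a colour in $C_{ij}$.}
The world $\{x,y,x\sqcap y\}$ shows such a colour by (C2), and neither $x$ nor $y$ has it,
by (C1). For crossing $i,j$, let $[x,y]=[y,x]$ be the unique tile $w$ such that $x\sqcap y$
has colour $w_{ij}$.

\medskip\noindent\textbf{Step 2.} \emph{For every $x\in X_i$ there is $x'\in X_{i'}$ such
that $x\sqcap x'$ has colour $\nxt_i$.}
Since $X_{i'}$ is closed under $\sqcap$, so is
\[
T=\{x\}\cup X_{i'}\cup\{x\sqcap z:z\in X_{i'}\}.
\]
This world shows $i$. It does not force $f_{i'}$, because its subset $X_{i'}$ does not. By
(C5), some element of $T$ has colour $\nxt_i$. By (C1) that element is neither $x$ nor in
$X_{i'}$, so it has the required form. Choose such an $x'$ and call it $s(x)$.

\medskip\noindent\textbf{Step 3.} \emph{If $i,j$ cross, $x\in X_i$ and $y\in X_j$, then
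$([x,y],[s(x),y])\in E_i$.}
Put $x'=s(x)$ and consider the world
\[
T=\{x,\ x',\ y,\ x\sqcap x',\ x\sqcap y,\ x'\sqcap y,\ x\sqcap x'\sqcap y\}.
\]
The first four listed elements have colours $i$, $i'$, $j$ and $\nxt_i$. By Step 1, the next
two have colours in $C_{ij}$ and $C_{i'j}$. By (C3) and (C1), the last must have colour
$\star$. So $T$ does not show $\oth_i$, its only element with a colour in $C_{ij}$ is
$x\sqcap y$, and its only element with a colour in $C_{i'j}$ is $x'\sqcap y$. The claim now
follows from (C4).

\medskip\noindent\textbf{Step 4.}
The map $s$ sends the finite nonempty set $X_{h_0}\cup X_{h_1}\cup X_{h_2}$ into itself. So
this set contains an element $x$ with $s^m(x)=x$ for some $m\geq1$. Likewise
$X_{v_0}\cup X_{v_1}\cup X_{v_2}$ contains an element $y$ with $s^n(y)=y$ for some $n\geq1$.
By Step 3, applied in both directions, $t(a,b)=[s^a(x),s^b(y)]$ is a tiling of
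$\mathbb{Z}_m\times\mathbb{Z}_n$.
\end{proof}

\begin{theorem}\label{thm:main}
$\PV$ is $\Pi^0_1$-complete. In particular, it is undecidable, and no calculus with a
recursively enumerable set of theorems is sound and complete for schematic validity.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:frames}, the complement of $\PV$ can be enumerated by searching through
the finite semilattices and the valuations on their frames. The formula $\tau_\D$ is
computable from $\D$. By Theorem~\ref{thm:frames} and Lemmas~\ref{lem:build}
and~\ref{lem:extract}, $\tau_\D\notin\PV$ iff $\D$ tiles a torus. Now apply
Fact~\ref{fact:torus}.
\end{proof}

By Remark~\ref{rem:variants}, the theorem also holds for finite bases, for consistent bases
and for Sandqvist's treatment of $\bot$. The reduction relies on what separates $\PV$ from
$\Med$. In a chain $x\sqcap y$ is one of $x$ and $y$, so Step 1 is impossible there, and every
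$\tau_\D$ is a theorem of $\Med$.

\subsection{Proofs and refutations}

The language of $\Bint$ has a primitive $\top$ and a co-implication $\mapsfrom$. A bilateral
base in the sense of \cite{BO} contains rules for proving atoms and rules for refuting them.
When no assumptions are discharged, it is a base over the \emph{signed atoms} $p^+$
(`$p$ is proved') and $p^-$ (`$p$ is refuted'). The introduction-based semantics lets a
disjunction be proved just when a disjunct is proved, and a conjunction be refuted just when
a conjunct is refuted. Its other clauses are those of \cite{BO}, with $\bot$ treated either as
in Definition~\ref{def:support} or as in Remark~\ref{rem:variants}(c). All the clauses can be
stated at once through a translation of the kind used by Wansing \cite{Wansing}.

\begin{definition}[Bilateral support]
For a bilateral formula $\phi$, define formulas $\phi^+$ and $\phi^-$ over the signed atoms.
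An atom $p$ is sent to $p^+$ and $p^-$, and
\begin{align*}
\bot^+&=\top^-=\bot, & \bot^-&=\top^+=\top,\\
(\phi\land\psi)^+&=\phi^+\land\psi^+, & (\phi\land\psi)^-&=\phi^-\lor\psi^-,\\
(\phi\lor\psi)^+&=\phi^+\lor\psi^+, & (\phi\lor\psi)^-&=\phi^-\land\psi^-,\\
(\phi\to\psi)^+&=\phi^+\to\psi^+, & (\phi\to\psi)^-&=\phi^+\land\psi^-,\\
(\phi\mapsfrom\psi)^+&=\phi^+\land\psi^-, & (\phi\mapsfrom\psi)^-&=\psi^-\to\phi^-.
\end{align*}
For $*\in\{+,-\}$, put $\Vdash^*_\B\phi$ iff $\Vdash_\B\phi^*$. Let $\PV^*$ be the set of
$\phi$ such that $\Vdash^*_\B\sigma\phi$ for every bilateral base $\B$ without discharge and
every substitution $\sigma$ of bilateral formulas for atoms.
\end{definition}

\begin{theorem}\label{thm:bilateral}
$\phi\in\PV^*$ iff $\phi^*\in\PV$. Both $\PV^+$ and $\PV^-$ are $\Pi^0_1$-complete.
\end{theorem}

\begin{proof}
By induction, $(\sigma\phi)^*$ results from $\phi^*$ by substituting $(\sigma p)^+$ for $p^+$
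and $(\sigma p)^-$ for $p^-$. So $\phi^*\in\PV$ implies $\phi\in\PV^*$.

Suppose that $\phi^*\notin\PV$. The proof of Theorem~\ref{thm:frames} gives a finite set $P$,
a substitution $\rho$ with values over $P$, and a world $T$ of $\K_P$ with
$T\nvDash\rho(\phi^*)$. The atoms in $P$ were arbitrary, so we may take them all to be
positive. Choose distinct atoms $z,n$ with $z^+,n^+\notin P$, and let
\[
\B=\R_T\cup\{\Rightarrow z^+,\ \ \Rightarrow z^-,\ \ n^+\Rightarrow\bot,\ \
n^-\Rightarrow\bot\}.
\]
Then $\B|P=T$, so $\B$ does not support $\rho(\phi^*)$, by Lemma~\ref{lem:trace}. For $\alpha$
over $P$, let $\bar\alpha$ be the result of erasing the signs, so that
$\bar\alpha^+=\alpha$. Given $p$, write $\alpha=\rho(p^+)$ and $\beta=\rho(p^-)$, and put
$\sigma p=(\bar\alpha\land z)\lor(\neg\bar\beta\land n)$. Then
\[
(\sigma p)^+=(\alpha\land z^+)\lor(\neg\beta\land n^+),\qquad
(\sigma p)^-=(\bar\alpha^-\lor z^-)\land((\beta\land\top)\lor n^-).
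\]
A consistent extension of $\B$ supports $z^+$ and $z^-$, and supports neither $n^+$ nor
$n^-$. So it supports $(\sigma p)^+$ iff it supports $\alpha$, and $(\sigma p)^-$ iff it
supports $\beta$. By induction on $\phi^*$, it supports $(\sigma\phi)^*$ iff it supports
$\rho(\phi^*)$. Hence $\nVdash^*_\B\sigma\phi$, and $\phi\notin\PV^*$.

It follows that both sets are in $\Pi^0_1$. Finally, if $\phi$ is a unilateral formula, then
$\phi^+$ is a renaming of $\phi$, and $(\neg\phi)^-=\phi^+\land\top$. So the conditions
$\phi\in\PV$, $\phi\in\PV^+$ and $\neg\phi\in\PV^-$ are equivalent, and
Theorem~\ref{thm:main} gives hardness.
\end{proof}

Thus the clauses of \cite{BO} for proving disjunctions and refuting conjunctions cannot be
traded, over production rules, for the introduction-based clauses together with some further
effective rules of inference.

\subsection{Quantifiers}

Prawitz stated his conjecture for first-order logic. Theorem~\ref{thm:main} does not
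automatically transfer to it, since there are more substitution instances. We give a separate
argument, which also applies to plain validity.

Fix a countable first-order language without identity, with an infinite set $D$ of closed
terms and infinitely many predicate letters of each arity. Atoms are now closed atomic
sentences. We add to Definition~\ref{def:support} the clauses
\[
\Vdash_\B\forall x\,\phi(x)\text{ iff }\Vdash_\B\phi(d)\text{ for all }d\in D,\qquad
\Vdash_\B\exists x\,\phi(x)\text{ iff }\Vdash_\B\phi(d)\text{ for some }d\in D.
\]
The first clause is the one used in \cite{Gheorghiu}, where the elimination-based clauses for
$\lor$ and $\exists$ are shown to yield intuitionistic predicate logic. A substitution
replaces each predicate letter by a formula with the corresponding free variables.

We treat two notions of base together. A base is either an arbitrary set of production rules,
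or an arbitrary set of finite atomic rules that may also discharge atomic assumptions. In both
cases rules may conclude $\bot$, and explosion is available. Since derivations are finite,
\emph{the union of an increasing chain of consistent bases is consistent}.

Let $\alpha$ be a sentence without individual constants or function symbols, whose predicate
letters include a binary $\leq$. An \emph{$\omega$-model} of $\alpha$ is a classical model on
$\mathbb{N}$ in which $\leq$ is the usual order. The set of sentences with an $\omega$-model is
$\Sigma^1_1$-hard, because the problem in Fact~\ref{fact:harel} can be expressed using $\leq$
and one binary predicate for each tile.

Write $x<y$ for $\neg(y\leq x)$, write $x\approx y$ for $x\leq y\land y\leq x$, and write
$\mathsf{Succ}(x,y)$ for $x<y\land\forall z(z\leq x\lor y\leq z)$. Let $Q$ be a unary predicate
letter that is not in $\alpha$, and put
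\[
U(x,y)=Q(x)\land\neg Q(y),\qquad
\Bad(u,v)=\exists x\exists y\,(u\leq x\land x<y\land y\leq v\land\neg U(x,y)).
\]
We think of $Q$ as an initial segment whose end has not been fixed. Then $U(x,y)$ places the
end between $x$ and $y$, and $\Bad(u,v)$ says that some position between $u$ and $v$ has been
excluded.

\begin{definition}
Let $\gamma$ be the conjunction of $\alpha$ and the following sentences:
\begin{enumerate}
\item[(Dec)] $\forall\vec x\,(R\vec x\lor\neg R\vec x)$, for each predicate letter $R$ of
$\alpha$;
\item[(Ord)] the usual sentences saying that $\leq$ is a total preorder with a least element,
that $\forall x\exists y\,\mathsf{Succ}(x,y)$, and that $\approx$ is a congruence for the
predicate letters of $\alpha$;
\item[(Mon)] $\forall x\forall y\,(x\leq y\land Q(y)\to Q(x))$;
\item[(Ind)] $\neg\bigl(\exists x\,Q(x)\land\exists x\,\neg Q(x)\land
\forall x\forall y\,(\mathsf{Succ}(x,y)\land Q(x)\to Q(y))\bigr)$;
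\item[(Step)] $\forall u\forall v\,\bigl(u<v\to((U(u,v)\to\Bad(u,v))\to\Bad(u,v))\bigr)$.
\end{enumerate}
Then $\theta_\alpha$ is the sentence $\gamma\to\exists x\exists y\,(x<y\land\neg U(x,y))$.
\end{definition}

Suppose that a consistent base $\B$ supports the $\sigma$-instance of (Dec). Let $\mathfrak A$
be the classical structure on $D$ in which $R(\vec d)$ holds iff
$\Vdash_\B\sigma R(\vec d)$. Let $\psi$ be a sentence built from the predicate letters of
$\alpha$, with parameters in $D$. An induction on $\psi$ shows that
\begin{equation}\label{eq:classical}
\Vdash_\C\sigma\psi\quad\text{iff}\quad\psi\text{ is true in }\mathfrak A,
\qquad\text{for every consistent }\C\supseteq\B.
\end{equation}

\begin{lemma}\label{lem:fo-build}
If $\alpha$ has an $\omega$-model, then $\theta_\alpha$ is not valid.
\end{lemma}

\begin{proof}
Identify $D$ with $\mathbb{N}$. Let $\B$ contain the axiom $\Rightarrow R(\vec d)$ for each true
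atom of the model, the rule $R(\vec d)\Rightarrow\bot$ for each false one, and all the rules
$Q(n+1)\Rightarrow Q(n)$. For $m<n$, let
\[
\mathcal{U}_{m,n}=\{\Rightarrow Q(m),\ \ Q(n)\Rightarrow\bot\}.
\]
The base $\B\cup\mathcal{U}_{m,n}$ is consistent and supports $U(m,n)$. So $\B$ is consistent
and does not support the consequent of $\theta_\alpha$.

Clearly $\B$ supports (Dec). It supports $\alpha$ and (Ord) by \eqref{eq:classical}, and (Mon)
by its rules for $Q$. An extension that supports the three conjuncts in (Ind) supports $Q(n)$
for every $n$, by induction and (Mon), and so is inconsistent. Thus $\B$ supports (Ind).

For (Step), let $m<n$ and let a consistent $\C\supseteq\B$ support $U(m,n)\to\Bad(m,n)$. Then
$\C'=\C\cup\mathcal{U}_{m,n}$ supports $\Bad(m,n)$. So there are $k,l$ with $m\leq k<l\leq n$
such that $\C'$ supports $\neg U(k,l)$; if $\C'$ is inconsistent, take $k=m$ and $l=n$. We
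claim that $\C$ already supports $\neg U(k,l)$, and hence $\Bad(m,n)$.

Let $\E\supseteq\C$ support $U(k,l)$. By (Mon) it supports $Q(m)$ and $\neg Q(n)$. Adding
$Q(n)$ as an axiom therefore makes $\E$ inconsistent, so $\E$ derives $\bot$ from the
assumption $Q(n)$. Thus both rules of $\mathcal{U}_{m,n}$ are derivable in $\E$. But
$\E\cup\mathcal{U}_{m,n}$ extends both $\E$ and $\C'$, so it supports $U(k,l)$ and
$\neg U(k,l)$, and is inconsistent. Hence $\E$ is inconsistent, which proves the claim.
\end{proof}

\begin{lemma}\label{lem:fo-extract}
If some substitution instance of $\theta_\alpha$ is not valid, then $\alpha$ has an
$\omega$-model.
\end{lemma}

\begin{proof}
Fix such an instance $\sigma\theta_\alpha$. Throughout the proof we leave $\sigma$ implicit, so
that to support $\psi$ means to support $\sigma\psi$. Let $\B_0$ support $\gamma$ but not the
consequent of $\theta_\alpha$. Then $\B_0$ is consistent, and by \eqref{eq:classical} the
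associated structure $\mathfrak A$ satisfies $\alpha$ and (Ord). Call $d\in D$ \emph{standard}
if only finitely many $\approx$-classes lie below it. If every element is standard, then
$\mathfrak A/{\approx}$ is isomorphic to an $\omega$-model of $\alpha$.

Suppose that some element is nonstandard. Choose $a_n$ in the $n$-th standard class. Since $D$
is countable, there are nonstandard elements $b_0\geq b_1\geq\cdots$ such that every
nonstandard $d$ satisfies $b_n\leq d$ for some $n$. Note that $a_n<b_n$ for all $n$.

We construct bases $\B_0\subseteq\B_1\subseteq\cdots$ such that $\B_n$ does not support
$\Bad(a_n,b_n)$. This holds for $\B_0$, since it does not support the consequent of
$\theta_\alpha$. Given $\B_n$, (Step) shows that it does not support
$U(a_n,b_n)\to\Bad(a_n,b_n)$. So some $\B_{n+1}\supseteq\B_n$ supports $U(a_n,b_n)$ and does
not support $\Bad(a_n,b_n)$. Since $a_n\leq a_{n+1}$ and $b_{n+1}\leq b_n$, it does not support
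$\Bad(a_{n+1},b_{n+1})$ either.

Each $\B_n$ is consistent, because it fails to support some sentence. So the union $\C$ of the
chain is consistent. It supports $Q(a_n)$ and $\neg Q(b_n)$ for all $n$. By (Mon), it supports
$Q(d)$ for every standard $d$, and $\neg Q(d)$ for every nonstandard $d$. Hence a consistent
extension of $\C$ supports $Q(d)$ iff $d$ is standard. Successors of standard elements are
standard, so $\C$ supports all three conjuncts in (Ind). This makes $\C$ inconsistent, a
contradiction.
\end{proof}

\begin{theorem}\label{thm:fo}
For either notion of base, the set of valid first-order sentences and the set of schematically
valid first-order sentences are both $\Pi^1_1$-hard. In particular, neither is arithmetical.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:fo-build} and~\ref{lem:fo-extract}, the following are equivalent: $\alpha$
has no $\omega$-model; $\theta_\alpha$ is schematically valid; $\theta_\alpha$ is valid. The map
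$\alpha\mapsto\theta_\alpha$ is computable.
\end{proof}

The countable domain alone does not explain this result. The sentences $\theta_\alpha$ contain
no closed terms and no identity, and for such sentences classical validity on a countably
infinite domain is recursively enumerable. What excludes nonstandard elements is the
possibility of collecting infinitely many successive extensions into one base.

\section{Conclusion}

Over production rules, the introduction-based clauses determine a substitution-closed logic
with a simple description: its frames are those of the subsemilattices of finite semilattices.
This logic agrees with $\IPC$ on formulas without $\bot$ and on formulas without $\lor$, so
Prawitz's conjecture is correct for those fragments. For the full propositional language it is
$\Pi^0_1$-complete, although the validity of each single instance is decidable. Every sound and
effective calculus therefore misses an inference all of whose instances the semantics
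justifies. The same is true of proofs and of refutations in the bilateral setting. With
quantifiers, even plain validity lies outside the arithmetical hierarchy.

The propositional theorem holds for finite and for infinite bases, and for the three usual
treatments of $\bot$. The first-order theorem has narrower hypotheses. It uses infinite bases,
$\bot$ as a conclusion of atomic rules, and a fixed set of closed terms. We leave open the
first-order logic of finite systems of schematic rules, and that of extensions which introduce
new terms.

Within these limits, the results show what is at stake in the choice of a clause for
disjunction. The clauses of \cite{Sandqvist,BO} give semantics for which familiar calculi are
complete. If one keeps the clause dictated by the introduction rules, and admits every extension
by production rules, then no effective calculus is both sound and complete.

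\end{document}
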